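\documentclass[12pt]{amsart}
\calclayout

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\O{\Omega}
\def\Levi{\mathscr{L}}
\def\Lie{\mathcal{L}}
\def\Null{\mathcal{N}}
\def\dbar{\overline{\partial}}
\def\ol{\overline}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the CR-invariance of the Steinness index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Yum: the formulas for the Diederich--Forn{\ae}ss and Steinness indices in terms of the D'Angelo 1-form, and the CR-invariance of these indices. One argument treats both indices, and the invariance follows from the chain rule, independently of the formulas.
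\end{abstract}

\maketitle

\section{\bf Introduction}

Consider a bounded domain $\O\subset\CC^n$, $n\ge2$, whose boundary is of class $C^k$, $3\le k\le\infty$. By a {\it defining function} we mean a $C^k$ function $\rho$ near $\ol\O$ which is negative exactly on $\O$ and has $d\rho\ne0$ on $\partial\O$. The {\it Diederich--Forn{\ae}ss index} and the {\it Steinness index} are
\begin{align*}
DF(\O)&:=\sup_\rho\{0<\eta<1: -(-\rho)^\eta \text{ is strictly plurisubharmonic on }\O\},\\
S(\O)&:=\inf_{\rho,\,U}\{\eta>1: \rho^\eta \text{ is strictly plurisubharmonic on } U\setminus\ol\O\}.
\end{align*}
Here $\rho$ ranges over the defining functions and $U$ over the neighborhoods of $\partial\O$, with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Diederich and Forn{\ae}ss (\cite{DF}) showed that $DF(\O)>0$ when $\O$ is pseudoconvex. The second index is due to Yum (\cite{Yum2019}), who showed that it is finite exactly when $\ol\O$ has a strong Stein neighborhood basis.

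Liu (\cite{Liu}) expressed $DF(\O)$ through an inequality at the weakly pseudoconvex boundary points, and Yum (\cite{Yum2019}) did the same for $S(\O)$. Starting from these results, Yum (\cite{Yum}) obtained the following two theorems.

\begin{thm}\label{thm formula}
Suppose that $\O\subset\subset\CC^n$ is pseudoconvex with $C^k$ boundary, $k\ge3$. Write $\omega_\rho$ for the $(1,0)$-part of the D'Angelo 1-form of a defining function $\rho$, and $\Null$ for the set of null vectors of the Levi form of $\partial\O$. Then
\begin{align*}
DF(\O)&=\sup_\rho\Big\{0<\eta<1:\Big(\frac{\eta}{1-\eta}\,\omega_\rho\wedge\ol\omega_\rho-\dbar\omega_\rho\Big)(L,\ol L)\le0\ \text{ for all }L\in\Null\Big\},\\
S(\O)&=\inf_\rho\Big\{\eta>1:\Big(\frac{\eta}{\eta-1}\,\omega_\rho\wedge\ol\omega_\rho+\dbar\omega_\rho\Big)(L,\ol L)\le0\ \text{ for all }L\in\Null\Big\}.
\end{align*}
\end{thm}

\begin{thm}\label{thm invariance}
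Suppose that the domains $\O_1,\O_2\subset\subset\CC^n$ have $C^k$ boundaries, $k\ge3$, and that there is a $C^k$ CR-diffeomorphism $\partial\O_1\to\partial\O_2$. Then $DF(\O_1)=DF(\O_2)$ and $S(\O_1)=S(\O_2)$.
\end{thm}

Our requirement that $\rho$ be as smooth as the boundary makes explicit the working convention of \cite{Yum}, where the formulas and the proofs of both theorems use three derivatives of $\rho$.

In \cite{Yum}, Theorem \ref{thm formula} is deduced from the characterizations in \cite{Liu} and \cite{Yum2019}, together with the theorem of Boas and Straube (\cite{BS}) that the D'Angelo form is closed in null directions. Adachi and Yum (\cite{AY}) found a second proof, for $C^\infty$ boundaries, which extends to complex manifolds under a nondegeneracy condition. It uses the Boas--Straube theorem, adapted holomorphic coordinates, and a separate lemma for each index and each inequality. Harrington (\cite{Har1}, \cite{Har2}) treated $DF(\O)$ for $C^2$ boundaries. Both \cite{Yum} and \cite{AY} reach the invariance of $S(\O)$ through the boundary formula and the CR-invariance of the forms in it. For $DF(\O)$ there is a direct route (\cite{Yum2017}): extend the CR-diffeomorphism holomorphically to the interior and pull back. The obstacle for $S(\O)$, pointed out in \cite{Yum}, is the lack of a holomorphic extension to the exterior.

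We remove this obstacle by observing that neither index changes if the complex Hessian of $\pm|\rho|^\eta$ is allowed a negative part of size $o(|\rho|^\eta)$ (Lemma \ref{lem absorb}). Pulling back by an almost holomorphic extension creates an error of just this size, on either side of the boundary. This proves Theorem \ref{thm invariance}, for which only Sections \ref{sec prelim} and \ref{sec invariance} are needed. Moreover, for each fixed $\rho$ and $\eta$, the relaxed condition is {\it equivalent} to the inequality in Theorem \ref{thm formula}. Both implications, for both indices, are read off from the single limit \eqref{eq limit}. We need no special coordinates, no transformation law for D'Angelo forms, and no Boas--Straube theorem.

Several ingredients are borrowed. The weight $e^{\pm\eps|z|^2}$ goes back to \cite{DF}, and is used to gain strict inequalities at the cost of a small change of exponent in \cite{Liu}, \cite{Yum2019} and \cite{Har1}. The last of these also considers Hessian lower bounds proportional to $|\rho|^\eta$. Comparing the Levi form at a point with that at a nearest boundary point is the method of Range (\cite{Range}), also followed in \cite{Liu} and \cite{Yum2019}. Lemma \ref{lem derivative} is a form of \cite[Proposition 4.6]{Yum}. Almost holomorphic extension is classical (see \cite{Boggess}), and serves in \cite{Yum} to compare D'Angelo forms. We prove what we use of all these. Apart from textbook facts, we quote only Whitney's extension theorem.

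\section{\bf Preliminaries}\label{sec prelim}

The following notation is used throughout. Vectors of type $(1,0)$ are identified with elements of $\CC^n$.
\begin{itemize}
\item $\delta$ : the distance to $\partial\O$. It is comparable to $|\rho|$ near $\partial\O$.
\item $u_X=\sum X_j\,\partial u/\partial z_j$, $u_{\ol X}=\sum \ol X_j\,\partial u/\partial\ol z_j$ : derivatives along a {\it constant} vector $X$.
\item $\Levi_u(X,Y)=\sum \frac{\partial^2u}{\partial z_j\partial\ol z_l}X_j\ol Y_l$ : the complex Hessian of $u$.
\item $\Null_p$ : the null space of $\Levi_\rho$ restricted to $T^{1,0}_p(\partial\O)$.
\item $s$ : the sign of $\eta-1$, for an exponent $\eta\in(0,1)\cup(1,\infty)$.
\end{itemize}

Both indices concern the function $s|\rho|^\eta$ on the side $\{s\rho>0\}$ of the boundary. On that side we put
\begin{equation}\label{eq Q}
\begin{aligned}
Q_{\rho,\eta}(v):=\frac{\Levi_{s|\rho|^\eta}(v,v)}{\eta|\rho|^\eta}
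&=s\Levi_{\log|\rho|}(v,v)+s\eta\Big|\frac{\partial\rho(v)}{\rho}\Big|^2\\
&=\frac{\Levi_\rho(v,v)}{|\rho|}+|\eta-1|\,\Big|\frac{\partial\rho(v)}{\rho}\Big|^2 .
\end{aligned}
\end{equation}

\begin{defn}
The pair $(\rho,\eta)$ is {\it admissible} if, for each $\eps>0$,
$$Q_{\rho,\eta}(v)\ge-\eps|v|^2\qquad(v\in\CC^n)$$
at all points of $\{s\rho>0\}$ sufficiently close to $\partial\O$. We then call $\eta$ an {\it admissible exponent} of $\O$.
\end{defn}

\begin{lem}\label{lem absorb}
$DF(\O)$ is the supremum of the admissible exponents in $(0,1)$, and $S(\O)$ is the infimum of the admissible exponents in $(1,\infty)$.
\end{lem}

\begin{proof}
If $s|\rho|^\eta$ is plurisubharmonic, then $(\rho,\eta)$ is admissible. Conversely, let $(\rho,\eta)$ be admissible. It suffices to show that every $\gamma>0$ with $s(\gamma-\eta)>0$ occurs as an exponent in the definition of the corresponding index.

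Set $\widetilde\rho=\rho\, e^{s\eps|z|^2}$. With $a=\partial\rho(v)/\rho$ and $b=s\eps\sum\ol z_jv_j$, the first line of \eqref{eq Q} gives
$$Q_{\widetilde\rho,\gamma}(v)-Q_{\rho,\eta}(v)=\eps|v|^2+s\gamma|a+b|^2-s\eta|a|^2\ \ge\ \eps|v|^2-\frac{\gamma\eta}{|\gamma-\eta|}|b|^2,$$
where we minimized over $a$. Since $|b|\le\eps|z||v|$ and $z$ stays bounded, we can fix $\eps>0$ so that the right side is at least $\eps|v|^2/2$. By admissibility, $\phi:=s|\widetilde\rho|^\gamma$ is strictly plurisubharmonic on $\{s\rho>0\}$ near $\partial\O$. This settles the case $\eta>1$.

For $\eta<1$ we fill in the interior with the usual regularized maximum (cf.\ \cite[Lemma 2.3]{Har1}). Take $c>0$ such that $\phi$ is strictly plurisubharmonic on $\{-4c<\phi<0\}$, and $c'>0$ such that $\psi:=c'|z|^2-3c<-2c$ on $\O$. Let $\chi$ be smooth and convex with $\chi(x)=|x|$ for $|x|\ge c/2$. Then $u:=\frac12(\phi+\psi+\chi(\phi-\psi))$ equals $\psi$ where $\phi<-7c/2$, equals $\phi$ where $\phi>-3c/2$, and is negative and strictly plurisubharmonic on $\O$. So $-(-u)^{1/\gamma}$, continued by $\widetilde\rho$ outside $\O$, is the required defining function.
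\end{proof}

\section{\bf The D'Angelo 1-form}

Near $\partial\O$ put
$$N=\Big(\sum_j\Big|\frac{\partial\rho}{\partial z_j}\Big|^2\Big)^{-1}\sum_j\frac{\partial\rho}{\partial\ol z_j}\frac{\partial}{\partial z_j},\qquad T=N-\ol N,\qquad\theta=\tfrac12(\partial\rho-\dbar\rho).$$

\begin{defn}[\cite{DA}, \cite{BS}]
The {\it D'Angelo 1-form} of $\rho$ is $\alpha_\rho:=-\Lie_T\theta$, where $\Lie$ is the Lie derivative. Its $(1,0)$-part is denoted by $\omega=\omega_\rho$.
\end{defn}

We have $\partial\rho(N)=\theta(T)=1$ and $d\theta=-\partial\dbar\rho$. Cartan's formula therefore gives $\alpha_\rho=\partial\dbar\rho(T,\cdot)$. Hence, for a constant vector $X$,
\begin{equation}\label{eq omega}
\omega(X)=\Levi_\rho(X,N),\qquad \dbar\omega(X,\ol X)=-(\omega(X))_{\ol X},
\end{equation}
and $(\omega\wedge\ol\omega)(X,\ol X)=|\omega(X)|^2$.

\begin{rmk}
For $L\in\Null_p$, the value $\dbar\omega(L,\ol L)$ depends only on the restriction of $\omega$ to $T^{1,0}(\partial\O)$, so it does not matter how $\alpha_\rho$ is extended off the boundary. Indeed, if $L$ is extended as a section of $T^{1,0}(\partial\O)$, then $\dbar\omega(L,\ol L)=-\ol L(\omega(L))-\omega([L,\ol L])$, and $\partial\rho([L,\ol L])=\Levi_\rho(L,L)=0$ at $p$.
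\end{rmk}

For $z$ near $\partial\O$ and $X\in\CC^n$, the vector $X^z:=X-\rho_X(z)N(z)$ is annihilated by $\partial\rho$ at $z$. Define
\begin{equation}\label{eq lambda}
\lambda(z,X):=\Levi_\rho(X^z,X^z)=\rho_{X\ol X}-2\re\big(\omega(X)\rho_{\ol X}\big)+|\rho_X|^2\Levi_\rho(N,N).
\end{equation}
This is a $C^1$ function of $(z,X)$. If $\O$ is pseudoconvex, then $\lambda\ge0$ on $\partial\O\times\CC^n$.

\begin{lem}\label{lem derivative}
Let $\O$ be pseudoconvex, $p\in\partial\O$ and $L\in\Null_p$. Then the differential of $\lambda(\cdot,L)$ at $p$ is $\mu\,d\rho$, where
$$\mu=-\dbar\omega(L,\ol L)-|\omega(L)|^2.$$
In particular, $\dbar\omega(L,\ol L)$ is real.
\end{lem}

\begin{proof}
The restriction of $\lambda(\cdot,L)$ to $\partial\O$ has a minimum at $p$, so the differential is $\mu\,d\rho$ for some real $\mu$. Let $\nu=N(p)$. Since $\rho_{\ol\nu}(p)=1$ and $\rho_L(p)=0$, differentiating \eqref{eq lambda} along $\ol\nu$ gives, at $p$,
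$$\mu=\rho_{L\ol L\ol\nu}-\omega(L)\rho_{\ol L\ol\nu}-|\omega(L)|^2.$$
As $L$ is a null vector, $\Levi_\rho(L,Y)=\omega(L)\ol{\partial\rho(Y)}$ at $p$ for every $Y\in\CC^n$. Differentiating $\partial\rho(N)=1$ along $L$ gives $\partial\rho(N_L)=-\rho_{L\nu}$. Thus \eqref{eq omega} yields
\[
-\dbar\omega(L,\ol L)=\rho_{L\ol L\ol\nu}+\Levi_\rho(L,N_L)=\rho_{L\ol L\ol\nu}-\omega(L)\rho_{\ol L\ol\nu}=\mu+|\omega(L)|^2.\qedhere
\]
\end{proof}

\section{\bf Characterization of the indices by the D'Angelo 1-form}

Fix $\rho$ and $\eta$, and for $L\in\Null$ put
$$D(L):=-s\Big(\dbar\omega(L,\ol L)+\frac{\eta}{\eta-1}|\omega(L)|^2\Big).$$
Each of the two inequalities in Theorem \ref{thm formula} says that $D(L)\ge0$.

\begin{prop}\label{prop boundary}
Let $\O$ be pseudoconvex. Then $(\rho,\eta)$ is admissible if and only if $D\ge0$ on $\Null$.
\end{prop}

\begin{proof}
At a point $z$ of $\{s\rho>0\}$ near $\partial\O$, consider the vector
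$$v=X^z+t\rho(z)N(z),\qquad X\in\CC^n,\quad t\in\CC.$$
The second line of \eqref{eq Q} becomes
$$Q_{\rho,\eta}(v)=\frac{\lambda(z,X)}{|\rho(z)|}+2s\re\big(\ol t\,\omega(X^z)\big)+|\eta-1||t|^2+O\big(|t|^2|\rho(z)|\big).$$
Let $z'$ be a boundary point nearest to $z$, and suppose that $(z,X,t)\to(p,L,\tau)$ with $p\in\partial\O$, $L\in\Null_p$ and $\tau\in\CC$. By Lemma \ref{lem derivative}, the $z$-derivatives of the $C^1$ function $\lambda-\mu\rho$ vanish at $(p,L)$. The mean value theorem then gives
$$\lambda(z,X)=\lambda(z',X)+\mu\rho(z)+o(|\rho(z)|).$$
Substituting this and completing the square, we obtain
\begin{equation}\label{eq limit}
\begin{aligned}
Q_{\rho,\eta}(v)-\frac{\lambda(z',X)}{|\rho(z)|}\ \longrightarrow\ {}&s\mu+2s\re\big(\ol\tau\,\omega(L)\big)+|\eta-1||\tau|^2\\
&=D(L)+|\eta-1|\,\Big|\tau+\frac{\omega(L)}{\eta-1}\Big|^2.
\end{aligned}
\end{equation}

Assume that $(\rho,\eta)$ is admissible, and let $L\in\Null_p$. Take $X=L$ and $t=-\omega(L)/(\eta-1)$, and let $z\to p$ along the normal line. Then $z'=p$, $\lambda(z',X)=0$ and $v$ is bounded. Hence $D(L)=\lim Q_{\rho,\eta}(v)\ge0$.

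Assume now that $D\ge0$ on $\Null$ but that $(\rho,\eta)$ is not admissible. Then there are $\eps>0$ and sequences of points $z\to p\in\partial\O$ and of vectors $v$ with $Q_{\rho,\eta}(v)<-\eps|v|^2$ at $z$. Each $v$ has the above form, with $X=v^z$ and $t=\partial\rho(v)/\rho(z)$. Rescale $v$ so that $|X|^2+|t|^2=1$, and pass to a subsequence along which $(X,t)\to(L,\tau)\ne(0,0)$. Then $v\to L\in T^{1,0}_p(\partial\O)$. By \eqref{eq Q} we have $\Levi_\rho(v,v)<0$, so $\Levi_\rho(L,L)\le0$ at $p$. The Levi form is positive semidefinite, so $L\in\Null_p$. Since $\lambda(z',X)\ge0$, the limit \eqref{eq limit} gives
$$D(L)+|\eta-1|\,\Big|\tau+\frac{\omega(L)}{\eta-1}\Big|^2\le-\eps|L|^2.$$
This forces $L=0$ and then $\tau=0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm formula}]
Combine Lemma \ref{lem absorb} with Proposition \ref{prop boundary}.
\end{proof}

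\section{\bf CR-invariance of the indices}\label{sec invariance}

A diffeomorphism $f:\partial\O_1\to\partial\O_2$ is a {\it CR-diffeomorphism} if $f_*$ maps $T^{1,0}(\partial\O_1)$ into $T^{1,0}(\partial\O_2)$. These bundles have the same rank, so $f^{-1}$ is then a CR-diffeomorphism too. The components of $f$ are {\it CR-functions}, that is, their differentials annihilate $T^{0,1}(\partial\O_1)$.

Fix such an $f$ of class $C^k$, and let $\delta$ be the distance to $M:=\partial\O_1$. The next two lemmas are standard. We include proofs because we need the exact order of vanishing when $k=3$, and need to know that the two sides of the boundary are not exchanged.

\begin{lem}\label{lem extension}
The map $f$ extends to a $C^k$ map $F:\CC^n\to\CC^n$ such that $|\dbar F|=o(\delta^2)$ and $|\nabla\dbar F|=o(\delta)$, uniformly as $\delta\to0$.
\end{lem}

\begin{proof}
Whitney's theorem (\cite{Whitney}) states the following. Let $P_p$ be polynomials of degree at most $k$, indexed by the points of a compact set in $\RR^d$. Suppose that, for $0\le j\le k$, the derivatives of order $j$ of $P_q-P_p$ at $q$ are $o(|q-p|^{k-j})$, uniformly as $|q-p|\to0$. Then some $C^k$ function on $\RR^d$ has Taylor polynomial $P_p$ at every $p$. For $k=\infty$ one uses formal series and checks the condition on each finite truncation, so we write the verification for finite $k$.

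The restrictions of $dz_1,\dots,dz_n$ to $M$ are linearly independent, and so form a frame for the annihilator of $T^{0,1}(M)$. A $C^m$ CR-function $g$, $1\le m\le k$, therefore satisfies $dg=\sum g_j\,dz_j$ with unique $g_j\in C^{m-1}(M)$. If $m\ge2$, then $\sum dg_j\wedge dz_j=0$, and Cartan's lemma gives $dg_j=\sum g_{jl}\,dz_l$ with $g_{jl}=g_{lj}$. In particular the $g_j$ are again CR-functions. Iterating from $f_0=f$, we get continuous maps $f_\beta$ on $M$, indexed by multi-indices with $|\beta|\le k$, such that
$$df_\beta=\sum_j f_{\beta+e_j}\,dz_j\qquad(|\beta|<k).$$

Let $P_p(z)=\sum_{|\beta|\le k}f_\beta(p)(z-p)^\beta/\beta!$. The remainders $R_\beta(q):=f_\beta(q)-\partial_z^\beta P_p(q)$ vanish at $q=p$ and satisfy the same differential equations on $M$. The estimate $R_\beta(q)=o(|q-p|^{k-|\beta|})$ holds for $|\beta|=k$ by uniform continuity. It follows for smaller $|\beta|$ by successive integration along paths in $M$ of length $O(|q-p|)$. Since the $P_p$ are holomorphic, this is Whitney's condition. The resulting $F$ has holomorphic Taylor polynomials along $M$. As $k\ge3$, the derivatives of $\dbar F$ of order at most $2$ vanish on $M$, and the estimates follow.
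\end{proof}

Let $z$ be near $M$, and let $u$ be a real $C^2$ function near $F(z)$. When $(u\circ F)_{v\ol v}$ is expanded by the chain rule, every term other than $\Levi_u(F_v,F_v)$ contains $F_{\ol v}$, $F_{v\ol v}$ or one of their conjugates. Thus
\begin{equation}\label{eq chain}
\Levi_{u\circ F}(v,v)=\Levi_u(F_v,F_v)+O\big(|\nabla^2u|\,|\dbar F|+|\nabla u|\,|\nabla\dbar F|\big)|v|^2,
\end{equation}
where the derivatives of $u$ are taken at $F(z)$ and the constant depends only on $F$.

\begin{lem}\label{lem sides}
If $\O_2$ is pseudoconvex with defining function $\rho$, then $\rho\circ F$ agrees near $M$ with a defining function of $\O_1$.
\end{lem}

\begin{proof}
First recall why $\partial\O_2$, and hence $M$, is connected. A component $\Gamma$ of $\partial\O_2$ divides $\CC^n$ into two regions, one of which contains $\O_2$. Pseudoconvexity at a point of $\Gamma$ farthest from the origin shows that this is the bounded region. So $|z|<\max_\Gamma|z|$ on $\ol\O_2\setminus\Gamma$, which can hold for only one $\Gamma$.

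At points of $M$, the map $dF$ is complex linear and its image contains a real hyperplane, so it is invertible. Hence $r:=\rho\circ F$ vanishes on $M$ and has nonzero outward normal derivative there. By \eqref{eq chain}, $\Levi_r\ge0$ on $T^{1,0}(M)$. At a point of $M$ farthest from the origin, $\O_1$ is strictly pseudoconvex, so $-r$ cannot be a local defining function. The normal derivative of $r$ is therefore positive at that point, and by connectedness on all of $M$. It remains to patch $r$ with the constant $-1$ inside $\O_1$ by a cutoff function.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm invariance}]
By Lemma \ref{lem absorb} and symmetry, it suffices to show that every admissible exponent of $\O_2$ is an admissible exponent of $\O_1$.

Let $(\rho,\eta)$ be admissible for $\O_2$. Given $L\in T^{1,0}_p(\partial\O_2)$, choose points $w\to p$ in $\{s\rho>0\}$ and vectors $v\to L$ with $\partial\rho(v)=0$ at $w$. By \eqref{eq Q}, $\Levi_\rho(L,L)=\lim|\rho(w)|\,Q_{\rho,\eta}(v)\ge0$. So $\O_2$ is pseudoconvex, and Lemma \ref{lem sides} provides a defining function $r$ of $\O_1$ equal to $\rho\circ F$ near $M$.

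Apply \eqref{eq chain} to $u=s|\rho|^\eta$ at a point $z$ of $\{sr>0\}$ near $M$. Since $|\rho(F(z))|=|r(z)|$ is comparable to $\delta(z)$, Lemma \ref{lem extension} bounds the coefficient of $|v|^2$ in the error term by
$$O(\delta^{\eta-2})\,o(\delta^2)+O(\delta^{\eta-1})\,o(\delta)=o(|r|^\eta).$$
Dividing by $\eta|r|^\eta$, we find
$$Q_{r,\eta}(v)\big|_z=Q_{\rho,\eta}(F_v)\big|_{F(z)}+o(1)|v|^2,$$
uniformly as $\delta(z)\to0$. Since $|F_v|=O(|v|)$ and $F(z)$ approaches $\partial\O_2$ within $\{s\rho>0\}$, the pair $(r,\eta)$ is admissible.
\end{proof}

\begin{rmk}
Sections \ref{sec prelim} and \ref{sec invariance} use only two derivatives of the defining functions. Hence Theorem \ref{thm invariance} also holds, with the same proof, when the indices are formed with defining functions of class $C^m$ for any fixed $2\le m\le k$.
\end{rmk}

\end{document}
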